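# The sharp detection threshold for multi-set canonical correlation analysis in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a finite rank correlation among $k\ge2$ high-dimensional random vectors can be detected if the covariance matrix of each vector is unknown. Suppose the vectors have dimensions $p_a$ and we observe $n$ samples, with $p_a/n\to c_a\in(0,1)$. Let $C_{ab}$ be the whitened cross-covariance matrices and put $\gamma_a=(1-c_a)/c_a$. Let $\varrho$ be the norm of the block matrix with zero diagonal blocks and off-diagonal blocks $\sqrt{\gamma_a\gamma_b}\,C_{ab}\otimes C_{ab}$. Under a $(4+\varepsilon)$-th moment condition, we construct a spectral statistic converging to $\max\{\varrho,1\}$, so detection is possible when $\varrho>1$. For Gaussian data with $\varrho<1$, we prove that no test, invariant or not, is uniformly consistent. We also find the phase transition of classical multi-set canonical correlation analysis, which can miss the optimal threshold by a factor $k-1$. The proof rests on a self-adjoint linearization whose spectral parameter is a tuple of matrices.

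## 1. Introduction

Given $k$ random vectors, called *views*, multi-set canonical correlation analysis (CCA) looks for one linear combination of each view such that the $k$ combinations are strongly correlated. It extends Hotelling's two-set method, and its standard forms are due to Carroll [8] and Kettenring [18]. If $\Sigma_{ab}$ is the covariance between views $a$ and $b$, the correlation structure is described by
$$C_{ab}:=\Sigma_{aa}^{-1/2}\Sigma_{ab}\Sigma_{bb}^{-1/2},\qquad a\ne b .$$
Stack $n$ samples of view $a$ into a $p_a\times n$ matrix $\mathcal X_a$, and let
$$P_a:=\mathcal X_a^\top(\mathcal X_a\mathcal X_a^\top)^{-1}\mathcal X_a$$
be the projection onto its row space. The classical statistic is $\lambda_{\max}(P_1+\dots+P_k)$, which is also the largest eigenvalue of the sample block correlation matrix.

We consider the regime where $p_a/n\to c_a\in(0,1)$, the $C_{ab}$ have bounded rank, and the $\Sigma_{aa}$ are arbitrary and unknown. We ask how strong the correlations must be to be distinguished from independence, and which procedure attains that limit.

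**Related work.** For $k=2$, let $t_1=\|C_{12}\|^2$. Bao, Hu, Pan and Zhou [2] proved for Gaussian data that the largest sample canonical correlation separates from the bulk exactly when
$$t_1>t_c:=\sqrt{\frac{c_1c_2}{(1-c_1)(1-c_2)}} .\tag{1.1}$$
Ma and Yang [20] and Yang [26] extended this BBP transition to non-Gaussian data; see [7] for a survey. Below $t_c$, Johnstone and Onatski [16] showed in the Gaussian rank one case that no test based on the sample canonical correlations is consistent. Du, Hu and Lepsveridze [13] give optimal spectral algorithms for two views with known noise covariances.

For general $k$, Bao, Hu, Pan and Zhou [1] and Bao, Hu, Xu and Zhang [3] studied linear spectral statistics of the sample block correlation matrix under independence. To our knowledge, for $k\ge3$ neither the detection threshold nor the transition of the classical statistic was known, even for Gaussian data. For $k=2$, we know of no earlier result excluding that a non-invariant test beats (1.1).

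**Main results and basic ideas.** Put $\gamma_a=(1-c_a)/c_a$ and
$$\varrho:=\Big\|\Big(\mathbf 1_{a\ne b}\sqrt{\gamma_a\gamma_b}\;C_{ab}\otimes C_{ab}\Big)_{a,b=1}^k\Big\| .\tag{1.2}$$
For $k=2$ this equals $t_1/t_c$. We prove that the threshold is $\varrho=1$ for every $k$.

- (i) In Theorems 2.2 and 2.3, we build a test that is consistent whenever $\varrho>1$, for non-Gaussian data and without knowledge of the $C_{ab}$.
- (ii) In Theorem 2.4, we show that for Gaussian data with $\varrho<1$, no test is uniformly consistent.
- (iii) In Theorem 2.5, we find the transition and the outlier location of the classical statistic.

We take our main idea from Yang [25, 26]. There the canonical correlation problem is linearized into a self-adjoint matrix with the spectral parameter in a deterministic block. A law for its inverse then reduces a finite rank signal to a determinant equation of fixed size. We replace the scalar spectral parameter by $k$ matrices, one for each view. Optimizing over them gives the test. At the true parameter, the determinant of the same matrix bounds the likelihood ratio, and this gives the matching impossibility result.

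Several other ingredients have precedents. Our test matrix is a matrix-weighted Bethe Hessian in the spirit of [22], and Lemma 4.2 is a form of the Ihara–Bass identity; compare [5]. Kronecker lifts of spectral methods appear for multi-index models in [12]. Thresholds resembling (2.9) occur in multi-view models with known noise [27]. The link between likelihood ratios and characteristic polynomials comes from [21, 16]. The use of the triangular group is classical [15, 17].

We do not treat the critical case $\varrho=1$, fluctuations, or a growing number of views.

**Organization.** Section 2 states the results, and Section 3 outlines the proof. Section 4 develops the linearization and the resolvent estimates. Section 5 treats the Gaussian case. Section 6 proves Theorems 2.2, 2.3 and 2.5. Section 7 proves Theorem 2.4, using a determinant estimate proved in Appendix A.

**Conventions.** Identity matrices are written $1$ or $I$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. "With high probability" (w.h.p.) means with probability tending to one, and limits of random quantities are in probability. An *$r$-frame* is an $n\times r$ matrix with orthonormal columns. We write $c_a$ both for $p_a/n$ and for its limit. The distinction matters only in Section 7 and Appendix A, where $c_a=p_a/n$.

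## 2. The model and main results

### 2.1 The model

We observe
$$\mathcal X_a=L_a(X_a+A_aZ),\qquad 1\le a\le k,\tag{2.1}$$
where $X_a$ is $p_a\times n$, $Z$ is $r\times n$, and $L_a$, $A_a$ are deterministic. The null hypothesis is $A_1=\dots=A_k=0$.

**Assumption 2.1.**

- (i) The integers $k\ge2$ and $r\ge1$ are fixed, and $p_a/n\to c_a\in(0,1)$.
- (ii) The matrices $X_1,\dots,X_k,Z$ are independent. Each of $\sqrt nX_a$ and $\sqrt nZ$ has i.i.d. real entries with mean zero, variance one and a law not depending on $n$. The entries of $\sqrt nX_a$ have a finite $(4+\varepsilon)$-th moment for some $\varepsilon>0$.
- (iii) Each $L_a$ is invertible, and each $A_a^\top A_a$ converges.

No condition on $\sum_ac_a$ is imposed. The projections $P_a$ do not depend on the $L_a$. We put
$$S_a(A):=A_a^\top A_a(1+A_a^\top A_a)^{-1},\qquad S_a:=\lim_nS_a(A),\qquad V:=Z^\top(ZZ^\top)^{-1/2}.$$

The model contains every Gaussian law whose $C_{ab}$ have bounded rank and whose block correlation matrix $C$ satisfies $C\ge\kappa>0$. To see this, let $\Pi_a$ project onto the sum of the ranges of the $C_{ab}$, $b\neq a$. Then $C-1+(1-\kappa)\bigoplus_a\Pi_a$ is nonnegative and has bounded rank, so it can serve as the covariance of the signal.

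A *tuple* is a family $R=(R_1,\dots,R_k)$ of real symmetric matrices of a common size with $0\le R_a<1$. For tuples $R$ and $S$, possibly of different sizes, define
$$T_a:=\gamma_aR_a\otimes S_a,\qquad K(R,S):=\big(\mathbf 1_{a\ne b}T_a^{1/2}T_b^{1/2}\big)_{a,b=1}^k,\tag{2.2}$$
$$\varrho(R,S):=\lambda_{\max}(K(R,S)),\qquad \varrho(S):=\varrho(S,S).\tag{2.3}$$
We have $C_{ab}=\Lambda_a\Lambda_b^\top$ for matrices with $\Lambda_a^\top\Lambda_a=S_a(A)$. Hence $K(S(A),S(A))$ has the same nonzero eigenvalues as the matrix in (1.2). By Lemma 4.1(i), $\varrho(S)$ is the limit of (1.2).

### 2.2 The main results

For a tuple $R$ of size $s$, define the $sn\times sn$ matrix
$$H(R):=1-k+\sum_{a=1}^k\Big[(1+\gamma_aR_a)^{-1}\otimes P_a+(1-R_a)^{-1}\otimes(1-P_a)\Big].\tag{2.4}$$
Equivalently, $H(R)=W_0\otimes1-\sum_aW_a\otimes P_a$, where
$$W_0:=1-k+\sum_a(1-R_a)^{-1},\qquad W_a:=(1-R_a)^{-1}-(1+\gamma_aR_a)^{-1}\ge0.\tag{2.5}$$

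**Theorem 2.2.** *Suppose Assumption 2.1 holds, and let $R$ be a tuple with $\varrho(R)<1$. There is $\delta>0$ such that the following hold w.h.p.*

- *(i) If $\varrho(R,S)<1$, then $\lambda_{\min}(H(R))\ge\delta$.*
- *(ii) If $\varrho(R,S)>1$, then $\lambda_{\min}(H(R))\le-\delta$.*
- *(iii) Every unit vector $\psi$ with $\langle\psi,H(R)\psi\rangle\le0$ satisfies $\|(1\otimes V^\top)\psi\|\ge\delta$.*

Part (iii) says that a negative eigenvector is correlated with the latent factors.

Now fix $s\ge r$ and $\kappa>0$, and let $\mathcal R$ be the set of tuples of size $s$ with all $R_a\le1-\kappa$. We regard $S$ as a tuple of size $s$ by adding zeros. Define the statistic
$$\widehat\varrho:=\sup\Big(\{1\}\cup\big\{1/\varrho(R):R\in\mathcal R,\ H(R)\text{ is not positive definite}\big\}\Big).\tag{2.6}$$

**Theorem 2.3.** *Suppose Assumption 2.1 holds and $S\in\mathcal R$. Then*
$$\widehat\varrho\to\max\{\varrho(S),1\}.$$
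*Moreover, for every $\eta>0$ there is a finite set $\mathcal R_\eta\subset\mathcal R$, not depending on $n$, with the following property. The test that rejects when $H(R)$ fails to be positive definite for some $R\in\mathcal R_\eta$ has both error probabilities tending to zero. This holds uniformly over all $L$, and over all $A$ with $S(A)\in\mathcal R$ and $\varrho(S(A))\ge1+\eta$.*

The test thus needs only a bounded number of eigenvalue computations. The next theorem shows that its threshold cannot be improved. A *test* is any measurable function of $(\mathcal X_1,\dots,\mathcal X_k)$ with values in $[0,1]$.

**Theorem 2.4.** *Suppose Assumption 2.1(i) holds and the entries of $X_1,\dots,X_k,Z$ are independent $N(0,1/n)$ variables. Let $S$ be a tuple of size $r$ with $\varrho(S)<1$, and let $\mathcal N$ be any neighbourhood of $S$. Then every sequence of tests $\varphi_n$ satisfies*
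$$\liminf_{n\to\infty}\Big[\sup_L\mathbb E_{L,0}\,\varphi_n+\sup_{L,\ A:\,S(A)\in\mathcal N}\mathbb E_{L,A}(1-\varphi_n)\Big]>0.\tag{2.7}$$

Finally, we consider the classical statistic, with fixed weights $\omega_a>0$. Assume $\sum_a(1-c_a)>1$; if this sum is below one, the $k$ row spaces always have a common nonzero vector. For $\theta>0$, let $\rho_a=\rho_a(\theta)\in(0,1)$ be the unique solution of
$$(1-\rho_a)^{-1}-(1+\gamma_a\rho_a)^{-1}=\theta\omega_a.$$
Put
$$z(\theta):=\frac1\theta\Big(1-k+\sum_a\frac1{1-\rho_a}\Big),\qquad \chi(\theta):=\lambda_{\max}\Big(\sum_a\frac{\gamma_a\rho_aS_a}{1+\gamma_a\rho_aS_a}\Big).\tag{2.8}$$
Let $\theta_c$ be the unique solution of $\sum_a\gamma_a\rho_a^2/(1+\gamma_a\rho_a^2)=1$.

**Theorem 2.5.** *Suppose Assumption 2.1 holds and $\sum_a(1-c_a)>1$. If $\chi(\theta_c)\le1$, then $\lambda_{\max}(\sum_a\omega_aP_a)\to z(\theta_c)$. If $\chi(\theta_c)>1$, then $\chi(\theta_*)=1$ for a unique $\theta_*<\theta_c$, and*
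$$\lambda_{\max}\Big(\sum_a\omega_aP_a\Big)\to z(\theta_*)>z(\theta_c).$$

### 2.3 Examples

**One common factor.** If $r=1$, Lemma 4.1(iv) shows that $\varrho(S)>1$ is equivalent to
$$\sum_{a=1}^k\frac{\gamma_aS_a^2}{1+\gamma_aS_a^2}>1.\tag{2.9}$$
For $k$ identical views, the squared pairwise correlation need only exceed $t_c/(k-1)$.

**Correlations of mixed signs.** Let all $c_a=c<1/2$, with $\gamma=(1-c)/c$. Let $\Xi$ be a symmetric conference matrix: it has zero diagonal, entries $\pm1$ elsewhere, and $\Xi^2=(k-1)I$. Such matrices exist for infinitely many $k$. Take $C_{ab}=\tau\,\Xi_{ab}u_au_b^\top$ with unit vectors $u_a$ and $0<\tau\sqrt{k-1}<1$.

Here $\varrho=(k-1)\gamma\tau^2$. For the classical statistic with $\omega_a=1$, we have $\rho_a(\theta_c)=((k-1)\gamma)^{-1/2}$. By Theorem 2.5 and Lemma 4.1(iv), an outlier appears exactly when $\gamma\tau^2>1$. This is also the threshold for a single pair of views. So the classical method gains nothing from the other $k-2$ views, whereas (2.6) gains a factor $k-1$.

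### 2.4 Relation with the two-set theory

For $k=2$ and $\omega_1=\omega_2=1$, the equation $\chi(\theta_*)=1$ reads $\gamma_1\gamma_2\rho_1\rho_2t_1=1$. It gives
$$(z(\theta_*)-1)^2=t_1(1-c_1+c_1/t_1)(1-c_2+c_2/t_1),$$
the outlier location of [2, 20, 26]. Theorem 2.4 adds that $t_c$ is the minimax threshold among all tests. This does not follow from invariance under the general linear groups, since those groups are not amenable.

## 3. Overview of the proof

Under the Gaussian null hypothesis, the $P_a$ behave like free projections. The limit of $H(R)$ acts on a tree of words and is an explicit sum of squares. This shows that it is positive when $\varrho(R)<1$, and it identifies the limit of $H(R)^{-1}$.

Under an alternative, $H(R)$ is a finite rank perturbation of its null version. The isotropic law for the inverse reduces its positivity to that of
$$\Delta(R,S):=1-k+\sum_a(1+\gamma_aR_a\otimes S_a)^{-1}.\tag{3.1}$$
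The linearization transfers this conclusion to non-Gaussian noise. Taking $R=uS$ with $1/\varrho(S)<u<1/\sqrt{\varrho(S)}$ then detects every signal with $\varrho(S)>1$.

For Theorem 2.4, we first reduce to tests invariant under triangular matrices. These tests see the Gram–Schmidt basis of each view, which carries more information than its span. We choose a prior on $A_a$ whose variance increases along the coordinates at the rate that makes this extra information bounded. The remaining likelihood ratio is an integral over the latent frame. We bound it by a Gaussian integral equal to $\det H(S)^{-1/2}$, which Theorem 2.2 allows us to control.

## 4. Linearization method and resolvents

### 4.1 Deterministic estimates

Let $\mathcal W$ be the set of words in the letters $1,\dots,k$ with no two equal neighbours, including the empty word $\emptyset$. For a tuple $R$, put $U_a:=\sqrt{\gamma_a}R_a$. For $w=a_1\cdots a_m\in\mathcal W$, put $U_w:=U_{a_1}\cdots U_{a_m}$.

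**Lemma 4.1.** *For all tuples $R$ and $S$:*

- *(i) $\varrho(R)=\|K(R,R)\|$.*
- *(ii) $\sum_{|w|=m}\|U_w\|_F^2\le C\varrho(R)^{m-1}$ for all $m\ge1$, with $C$ independent of $m$.*
- *(iii) $\varrho(R,S)^2\le\varrho(R)\varrho(S)$.*
- *(iv) $1-K(R,S)$ and $\Delta(R,S)$ have the same number of negative eigenvalues and the same number of zero eigenvalues.*

*Proof.* Let $\mathbf t$ be the block column with entries $T_a^{1/2}$, and let $T=\bigoplus_aT_a$. Then $K=\mathbf t\mathbf t^\top-T$.

(i) When $S=R$, we have $T_a=U_a\otimes U_a$. So $\operatorname{Tr}K^m$ is a sum of terms $(\operatorname{Tr}U_w)^2\ge0$. Letting $m\to\infty$ through odd values gives $\lambda_{\max}(K)\ge|\lambda_{\min}(K)|$.

(ii) With $S=R$ we have $\sum_{|w|=m}U_w\otimes U_w=\mathbf t^\top K^{m-1}\mathbf t$. Evaluating both quadratic forms at $\sum_ie_i\otimes e_i$ gives the claim.

(iii) Let $U'_w$ be the products formed from $S$. Each block of $K(R,S)^{m+1}$ has norm at most $C\sum_{|w|=m}\|U_w\|_F\|U'_w\|_F$. Apply the Cauchy–Schwarz inequality and (ii), and take $m$-th roots.

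(iv) The two matrices are the Schur complements of the two positive definite diagonal blocks of $\begin{pmatrix}1+T&\mathbf t\\ \mathbf t^\top&1\end{pmatrix}$. ∎

### 4.2 The limiting operator

Put $\sigma_a:=\sqrt{c_a(1-c_a)}$ and $Q_a:=(P_a-c_a)/\sigma_a$. Then $Q_a$ equals $\sqrt{\gamma_a}$ on the range of $P_a$ and $-1/\sqrt{\gamma_a}$ on its kernel. Hence
$$H(R)=1-k+\sum_a(1+U_a\otimes Q_a)^{-1}.\tag{4.1}$$

Let $\pi_1,\dots,\pi_k$ be free projections with traces $c_1,\dots,c_k$, and put $q_a:=(\pi_a-c_a)/\sigma_a$. The products $q_w$, $w\in\mathcal W$, are orthonormal for the trace. The GNS representation is therefore $\ell^2(\mathcal W)$, with basis $e_w=q_we_\emptyset$.

For each $a$, the set $\mathcal W$ splits into pairs $\{w,aw\}$, where $w$ does not begin with $a$. On each such pair,
$$\pi_a=\begin{pmatrix}c_a&\sigma_a\\ \sigma_a&1-c_a\end{pmatrix},\qquad q_a=\begin{pmatrix}0&1\\1&(1-2c_a)/\sigma_a\end{pmatrix}.\tag{4.2}$$
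In particular, $\pi_a$ depends on $c_a$ continuously in norm. Let $h=h(R)$ be the operator (4.1) with $q_a$ in place of $Q_a$.

**Lemma 4.2.** *Put $D_a:=(1+\gamma_aR_a)(1-R_a)>0$. For $\psi\in\mathbb R^s\otimes\ell^2(\mathcal W)$,*
$$\langle\psi,h\psi\rangle=|\psi_\emptyset|^2+\sum_{aw\in\mathcal W}\big|D_a^{-1/2}(\psi_{aw}-U_a\psi_w)\big|^2.\tag{4.3}$$
*If $\varrho(R)<1$, then $h\ge\delta$ for some $\delta>0$, and*
$$h^{-1}(v\otimes e_\emptyset)=\sum_{w\in\mathcal W}U_wv\otimes e_w.\tag{4.4}$$

*Proof.* On the pair $\{w,aw\}$, the Schur complement of the upper left block of $1+U_a\otimes q_a$ is
$$1+(\gamma_a-1)R_a-\gamma_aR_a^2=D_a.$$
So the quadratic form of $(1+U_a\otimes q_a)^{-1}$ on this pair is
$$|\psi_w|^2+\big|D_a^{-1/2}(\psi_{aw}-U_a\psi_w)\big|^2.\tag{4.5}$$
Summed over all $a$ and all pairs, the first terms give $(k-1)\|\psi\|^2+|\psi_\emptyset|^2$. This proves (4.3).

Define $\mathcal B$ by $(\mathcal B\psi)_{aw}=U_a\psi_w$ and $(\mathcal B\psi)_\emptyset=0$. Then (4.3) says that $h=(1-\mathcal B)^*\mathbb D^{-1}(1-\mathcal B)$, where $\mathbb D$ is block diagonal, equal to $1$ at $\emptyset$ and to $D_a$ at $aw$. By Lemma 4.1(ii), $\|\mathcal B^m\|^2\le C\varrho(R)^{m-1}$. If $\varrho(R)<1$, then $1-\mathcal B$ is invertible and $h\ge\delta$. Since $\mathcal B^*(v\otimes e_\emptyset)=0$, the Neumann series gives (4.4). ∎

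Suppose $\varrho(R)<1$. Let $g=(g_{ab})$, with $a,b\in\{\emptyset,1,\dots,k\}$, be the compression of $h^{-1}$ to words of length at most one. The quadratic form of $g^{-1}$ is the minimum of (4.3) over the coordinates $\psi_w$ with $|w|\ge2$. We can make all the corresponding squares vanish, and the resulting vector is square summable by Lemma 4.1(ii). Using (4.5), we obtain
$$\langle\psi,g^{-1}\psi\rangle=(1-k)|\psi_\emptyset|^2+\sum_a\Big\langle\binom{\psi_\emptyset}{\psi_a},(1+U_a\otimes q_a)^{-1}\binom{\psi_\emptyset}{\psi_a}\Big\rangle,\tag{4.6}$$
where $q_a$ now denotes the $2\times2$ matrix in (4.2).

### 4.3 The isotropic law

Let $P_1^0,\dots,P_k^0$ be independent uniformly distributed projections of ranks $p_a$. Define $Q_a^0$ and $H^0=H^0(R)$ from them, and put $Q_\emptyset^0:=1$.

We use two known facts.

- The $P_a^0$ are asymptotically free in probability [10].
- For independent normalized GOE matrices, the norm of every noncommutative polynomial converges almost surely to its value at free semicircular elements [23]. As usual, this extends to matrix coefficients and to continuous functions of the individual matrices.

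**Lemma 4.3.** *Let $\varrho(R)<1$. Then $H^0\ge\delta$ w.h.p. for some $\delta>0$. Let $V$ be a uniform $r$-frame independent of the $P_a^0$, and let $\operatorname{Tr}_n$ be the partial trace over $\mathbb R^n$. For $a,b\in\{\emptyset,1,\dots,k\}$,*
$$n^{-1}\operatorname{Tr}_n\big[(1\otimes Q^0_a)(H^0)^{-1}(1\otimes Q^0_b)\big]\to g_{ab},\tag{4.7}$$
$$(1\otimes Q_a^0V)^\top(H^0)^{-1}(1\otimes Q_b^0V)\to g_{ab}\otimes I_r.\tag{4.8}$$

*Proof.* As in [9], we couple with Gaussian matrices. Realize $P_a^0$ as the projection onto the top $p_a$ eigenvectors of a GOE matrix $\mathsf G_a$.

Fix a small $\epsilon>0$. Choose a continuous $f_a$ with values in $[0,1]$ that equals one on the upper half-line of semicircle mass $c_a+\epsilon/2$ and vanishes off the upper half-line of mass $c_a+\epsilon$. Then $P_a^0\le f_a(\mathsf G_a)$ w.h.p. Since $W_a\ge0$,
$$H^0\ge W_0\otimes1-\sum_aW_a\otimes f_a(\mathsf G_a).$$
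By [23], the smallest eigenvalue of the right side is at least
$$\min\operatorname{spec}\Big(W_0\otimes1-\sum_aW_a\otimes\pi_a^\epsilon\Big)-o(1),$$
where the $\pi_a^\epsilon$ are free projections of traces $c_a+\epsilon$. By (4.2), this minimum tends to $\min\operatorname{spec}h>0$ as $\epsilon\to0$. This proves the first claim.

The spectra of $H^0$ and $h$ now lie in a fixed compact subset of $(0,\infty)$. Approximating $1/x$ there by polynomials and using asymptotic freeness gives (4.7). Finally, for any matrix $F$ independent of $V$,
$$V^\top FV=n^{-1}(\operatorname{Tr}F)I_r+O_{\mathbb P}(n^{-1/2}\|F\|).$$
Applying this to each $n\times n$ block gives (4.8). ∎

### 4.4 Reduction to Gaussian noise

We use the spectrum universality theorem of Brailovskaya and van Handel [6]. Let $Y=Y_0+\sum_iY_i$ be a symmetric $d\times d$ matrix, where $Y_0$ is deterministic and the $Y_i$ are independent, symmetric and centered, with $\|Y_i\|\le b$. Put
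$$v^2=\|\mathbb E(Y-Y_0)^2\|,\qquad v_*^2=\sup_{|x|=|y|=1}\mathbb E|\langle x,(Y-Y_0)y\rangle|^2 .$$
Let $Y^{\rm G}$ be an independent Gaussian matrix with the same mean and covariance. Then, with probability at least $1-de^{-t}$, the Hausdorff distance between the spectra satisfies
$$d_{\rm H}(\operatorname{spec}Y,\operatorname{spec}Y^{\rm G})\le C\big(v_*t^{1/2}+b^{1/3}v^{2/3}t^{2/3}+bt\big).\tag{4.9}$$

**Proposition 4.4.** *Suppose Assumption 2.1 holds, but let $Z$ be deterministic with $ZZ^\top\to I_r$. Fix a tuple $R$ and $\nu\ge0$, and put*
$$H_\nu:=H(R)+\nu(1\otimes VV^\top).$$
*Let $H_\nu^{\rm G}$ be the same matrix with the $X_a$ replaced by independent Gaussian matrices. Then $d_{\rm H}(\operatorname{spec}H_\nu,\operatorname{spec}H_\nu^{\rm G})\to0$.*

*Proof.* First assume that the entries of the $X_a$ are bounded by $2n^{-\epsilon}$ for some $\epsilon>0$. Put $\widetilde X_a=X_a+A_aZ$ and
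$$\mathcal A:=\bigoplus_aI_s\otimes\begin{pmatrix}0&\widetilde X_a\\ \widetilde X_a^\top&-I_n\end{pmatrix},\qquad \mathcal C:=\Big(W_a^{1/2}\otimes\big(\widetilde X_a^\top\ \ 0\big)\Big)_{a=1}^k,$$
where $\mathcal C$ is a block row. Define the self-adjoint linearization
$$\mathcal L(\lambda):=\begin{pmatrix}(W_0-\lambda)\otimes1+\nu(1\otimes VV^\top)&\mathcal C\\ \mathcal C^\top&\mathcal A\end{pmatrix}.\tag{4.10}$$
The upper left block of the inverse of the $a$-th summand of $\mathcal A$ is $I_s\otimes(\widetilde X_a\widetilde X_a^\top)^{-1}$. So the Schur complement of $\mathcal A$ in (4.10) is $H_\nu-\lambda$.

Both $\mathcal A$ and $\mathcal L(\lambda)$ are affine in the independent entries of the $X_a$. Their parameters are $d=O(n)$, $v=O(1)$, $v_*=O(n^{-1/2})$ and $b=O(n^{-\epsilon})$. With $t=2\log d$, the right side of (4.9) tends to zero.

In the Gaussian case, $\widetilde X_a(1-VV^\top)=X_a(1-VV^\top)$ is a rotated $p_a\times(n-r)$ Gaussian matrix. Hence the singular values of $\widetilde X_a$ lie in a fixed compact subset of $(0,\infty)$ w.h.p. Applying (4.9) to $\mathcal A$ gives the same conclusion in general. Thus $\mathcal A$, $\mathcal A^{-1}$ and $\mathcal C$ are bounded in both models.

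Block triangular factorization now shows that, for bounded $\lambda$,
$$\operatorname{dist}(0,\operatorname{spec}\mathcal L(\lambda))\asymp\min\{1,\operatorname{dist}(\lambda,\operatorname{spec}H_\nu)\},$$
with constants independent of $n$ and $\lambda$. The spectra of $H_\nu$ and $H_\nu^{\rm G}$ lie in a fixed bounded interval. Apply (4.9) to $\mathcal L(\lambda)$ for $\lambda$ in a finite grid of this interval, and then let the mesh tend to zero. This proves the claim for bounded entries.

In general, choose a small $\epsilon>0$ with $(1/2-\epsilon)(4+\varepsilon)>2$. Truncating the entries at $n^{-\epsilon}$ changes none of them w.h.p. Recentering and rescaling then change $X_a$ by $o(1)$ in norm. By the singular value bounds, $P_a$ also changes by $o(1)$. ∎

## 5. The Gaussian case

For a symmetric $r\times r$ matrix $0<m<1$, define the $2r\times2r$ projection
$$\mathfrak p(m):=\begin{pmatrix}m&\sqrt{m(1-m)}\\ \sqrt{m(1-m)}&1-m\end{pmatrix}.$$
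Let $V$ be an $r$-frame and $P$ a projection of rank $p$ with $V^\top PV=m$. Then
$$V':=(1-VV^\top)PV\,(m(1-m))^{-1/2}$$
is an $r$-frame orthogonal to $V$, and
$$P=(V,V')\,\mathfrak p(m)\,(V,V')^\top+P',\tag{5.1}$$
where $P'$ is a projection of rank $p-r$ that annihilates $V$ and $V'$.

The stabilizer of $V$ in the orthogonal group acts transitively on the pairs $(V',P')$. If the law of $P$ is invariant under this stabilizer, then $(V',P')$ is uniformly distributed and independent of $m$.

We call $(V,P_1,\dots,P_k)$ an *invariant family with signal $S$* if the following hold.

- $V$ is a uniform $r$-frame.
- The matrices $m_a=V^\top P_aV$ satisfy $0<m_a<1$ and are jointly independent of $V$.
- Given $V$ and $(m_a)$, the $P_a$ are independent, with laws invariant under the stabilizer of $V$.
- $m_a\to m_a^*:=c_a+(1-c_a)S_a$.

**Lemma 5.1.** *Let the $X_a$ be Gaussian and let $Z$ be deterministic with $ZZ^\top\to I_r$. After a common uniform rotation of $\mathbb R^n$, $(V,P_1,\dots,P_k)$ is an invariant family with signal $S$.*

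*Proof.* Only the limit of $m_a$ needs proof. Drop the index $a$. In a basis beginning with $V$, write $X+AZ=(X',X'')$. Here $X'=XV+A(ZZ^\top)^{1/2}$, and $X''$ is an independent $p\times(n-r)$ Gaussian matrix. The Woodbury identity gives
$$1-m=\big(1+X'^\top(X''X''^\top)^{-1}X'\big)^{-1}.$$
The matrix $(X''X''^\top)^{-1}$ is orthogonally invariant and bounded w.h.p., and its normalized trace tends to $(1-c)^{-1}$. Also $X'^\top X'=c+A^\top A+o_{\mathbb P}(1)$. Hence
$$1-m=(1-c)(1+A^\top A)^{-1}+o_{\mathbb P}(1)\to(1-c)(1-S).\qquad∎$$

**Proposition 5.2.** *Consider an invariant family with signal $S$. Let $\varrho(R)<1$ and $\nu\ge0$.*

- *(i) If $\Delta(R,S)+\nu$ is positive definite, then $H_\nu\ge\delta$ w.h.p. for some $\delta>0$.*
- *(ii) If $\Delta(R,S)+\nu$ has a negative eigenvalue, then $\lambda_{\min}(H_\nu)\le-\delta$ w.h.p. for some $\delta>0$.*
- *(iii) The family can be coupled with $(P_a^0)$ so that each $P_a-P_a^0$ has rank at most $2r$. Under this coupling, if $\Delta(R,S)>0$, then $\det H(R)/\det H^0(R)$ converges to a positive constant.*

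*Proof.* Start with independent $V,P_1^0,\dots,P_k^0$. Decompose each $P_a^0$ by (5.1) into $m_a^0$, $V_a$ and $P_a'$. Draw $(m_a)$ independently with its prescribed law, and put
$$P_a:=(V,V_a)\,\mathfrak p(m_a)\,(V,V_a)^\top+P_a'.$$
This has the required distribution. Since $m_a^0\to c_aI_r$, we have $\|V_a-Q_a^0V\|\to0$.

Put $E:=(V,V_1,\dots,V_k)$ and $\mathfrak q_a(m):=(\mathfrak p(m)-c_a)/\sigma_a$. By (4.1),
$$H_\nu=H^0+(1\otimes E)\,\Upsilon\,(1\otimes E)^\top,$$
where $\Upsilon$ has fixed size. Its quadratic form, for $\psi_\emptyset,\psi_a\in\mathbb R^s\otimes\mathbb R^r$, is
$$\nu|\psi_\emptyset|^2+\sum_a\Big\langle\binom{\psi_\emptyset}{\psi_a},\Big[(1+U_a\otimes\mathfrak q_a(m_a))^{-1}-(1+U_a\otimes\mathfrak q_a(m_a^0))^{-1}\Big]\binom{\psi_\emptyset}{\psi_a}\Big\rangle .$$

By Lemma 4.3,
$$\mathcal G:=(1\otimes E)^\top(H^0)^{-1}(1\otimes E)\to g\otimes I_r>0.$$
Apart from eigenvalues equal to one, the matrix $(H^0)^{-1/2}H_\nu(H^0)^{-1/2}$ has the same eigenvalues as
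$$\mathcal G^{1/2}(\mathcal G^{-1}+\Upsilon)\,\mathcal G^{1/2}.\tag{5.2}$$

Now $\mathfrak q_a(m_a^0)\to q_a\otimes I_r$, so the terms containing $m_a^0$ cancel against (4.6). The limit of $\mathcal G^{-1}+\Upsilon$ therefore has quadratic form
$$(1-k+\nu)|\psi_\emptyset|^2+\sum_a\Big\langle\binom{\psi_\emptyset}{\psi_a},(1+U_a\otimes\mathfrak q_a(m_a^*))^{-1}\binom{\psi_\emptyset}{\psi_a}\Big\rangle.\tag{5.3}$$
Each matrix $1+U_a\otimes\mathfrak q_a(m_a^*)$ is positive definite, because $\mathfrak p(m_a^*)$ is a projection. Its upper left block is
$$1+U_a\otimes\frac{m_a^*-c_a}{\sigma_a}=1+\gamma_aR_a\otimes S_a.$$
Minimizing the $a$-th term of (5.3) over $\psi_a$ gives the quadratic form of the inverse of this block. So the Schur complement of (5.3) onto $\psi_\emptyset$ is $\Delta(R,S)+\nu$, and the eliminated block is positive definite.

Since $H^0$ and its inverse are bounded w.h.p., (i) and (ii) follow. For $\nu=0$, the ratio in (iii) is the determinant of (5.2), which proves (iii). ∎

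## 6. Proof of Theorems 2.2, 2.3 and 2.5

*Proof of Theorem 2.2.* By the law of large numbers, $ZZ^\top\to I_r$, so we may condition on $Z$. By Proposition 4.4 and Lemma 5.1, parts (i) and (ii) of Proposition 5.2 hold under Assumption 2.1.

Taking $\nu=0$ and using Lemma 4.1(iv) proves (i) and (ii). Since $\Delta(R,S)+k>0$, taking $\nu=k$ gives $H(R)+k(1\otimes VV^\top)\ge\delta$ w.h.p. This implies (iii) after decreasing $\delta$. ∎

*Proof of Theorem 2.3.* Fix $0<\vartheta<1/\max\{\varrho(S),1\}$. If $\varrho(R)\le\vartheta$, then $\varrho(R,S)<1$ by Lemma 4.1(iii). So $H(R)\ge\delta(R)$ w.h.p. by Theorem 2.2.

The map $R\mapsto H(R)$ is Lipschitz on $\mathcal R$, uniformly in the data. By compactness, w.h.p. $H(R)>0$ simultaneously for all $R\in\mathcal R$ with $\varrho(R)\le\vartheta$. Thus
$$\widehat\varrho\le\max\{\varrho(S),1\}+o_{\mathbb P}(1).$$

Conversely, suppose $\varrho(S)>1$, and take $R=uS$ with $1/\varrho(S)<u<1/\sqrt{\varrho(S)}$. Then $R\in\mathcal R$ and
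$$\varrho(R)=u^2\varrho(S)<1,\qquad\varrho(R,S)=u\varrho(S)>1.$$
By Theorem 2.2(ii), $\widehat\varrho\ge1/(u^2\varrho(S))-o(1)$ w.h.p. Letting $u\downarrow1/\varrho(S)$ proves the convergence.

The condition $\varrho(R,S)>1$ is open in $S$. By compactness, there is a finite set $\mathcal R_\eta$ of tuples with $\varrho(R)<1$ such that each $S\in\mathcal R$ with $\varrho(S)\ge1+\eta$ satisfies $\varrho(R,S)>1$ for some $R\in\mathcal R_\eta$. Theorem 2.2 shows that the resulting test is consistent along every sequence of parameters for which $S(A)$ converges. Uniformity follows by passing to subsequences. ∎

*Proof of Theorem 2.5.* Take $s=1$ and $R=\rho(\theta)$. Then
$$H(R)=\theta\Big(z(\theta)-\sum_a\omega_aP_a\Big),\qquad h(R)=\theta\,(z(\theta)-x),\qquad x:=\sum_a\omega_a\pi_a.$$
Each $\rho_a$ increases continuously from $0$ to $1$. So $\theta_c$ is well defined, and Lemma 4.1(iv) gives $\varrho(R)<1$ for $\theta<\theta_c$.

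For such $\theta$, Lemma 4.2 gives $z(\theta)>\max\operatorname{spec}x$ and
$$\langle e_\emptyset,(z(\theta)-x)^{-1}e_\emptyset\rangle=\theta.$$
Hence $z$ is strictly decreasing on $(0,\theta_c]$. Moreover, with $K=K(R,R)$ and $\mathbf t$ as in Lemma 4.1,
$$\|h^{-1}e_\emptyset\|^2=\sum_wU_w^2=1+\mathbf t^\top(1-K)^{-1}\mathbf t=\Delta(R,R)^{-1}.$$
This diverges as $\theta\uparrow\theta_c$. Therefore $z(\theta_c)=\max\operatorname{spec}x$.

We have $\lambda_{\min}(\Delta(R,S))=1-\chi(\theta)$. The function $\chi$ is continuous, tends to zero as $\theta\downarrow0$, and is strictly increasing unless it vanishes identically. For $\theta<\theta_c$, Theorem 2.2 shows that w.h.p. $\lambda_{\max}(\sum_a\omega_aP_a)$ lies below $z(\theta)$ if $\chi(\theta)<1$, and above $z(\theta)$ if $\chi(\theta)>1$. This proves the second assertion and the upper bound in the first.

For the lower bound in the first assertion, consider Gaussian noise. By Proposition 5.2(iii) and asymptotic freeness, the empirical spectral distribution of $\sum_a\omega_aP_a$ converges to the law of $x$. So its largest eigenvalue is at least $z(\theta_c)-o_{\mathbb P}(1)$. Proposition 4.4 transfers this bound to general noise. ∎

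## 7. Proof of Theorem 2.4

In this section $c_a=p_a/n$. We put $M_a:=1+\gamma_aS_a$, so that
$$m_a^*=c_aM_a,\qquad1-m_a^*=(1-c_a)(1-S_a).\tag{7.1}$$

### 7.1 Step 1: Reduction to frames

The product of the groups of lower triangular matrices with positive diagonal acts on the data from the left. This group is solvable, hence amenable. We use the Hunt–Stein theorem [4, 17, 19]: for every test $\varphi$ there is an invariant test whose expectation at each parameter lies between the infimum and supremum of the expectations of $\varphi$ over the orbit of that parameter.

Both hypotheses in (2.7) are unions of orbits, so we may assume that $\varphi_n$ is invariant. It is then a function of the Gram–Schmidt frames $F_a=(f_1,\dots,f_{p_a})$ of the rows of $\mathcal X_a$.

Take $L_a=I$. Let all rows of all $A_a$ be independent, with the $i$-th row of $A_a$ distributed as
$$N\Big(0,\ \tfrac1n\Theta_a\big(\tfrac{i-1}n\big)\Big),\qquad\Theta_a(x):=\gamma_aS_a(1-xM_a)^{-2},\quad0\le x\le c_a.\tag{7.2}$$
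By the law of large numbers and (7.1),
$$A_a^\top A_a=\int_0^{c_a}\Theta_a(x)\,dx+o_{\mathbb P}(1)=S_a(1-S_a)^{-1}+o_{\mathbb P}(1).$$
So $S(A)\in\mathcal N$ w.h.p. under this prior.

Let $\mathbb Q$ be the resulting joint law of the frames, $V$ and $\Omega:=ZZ^\top$. Let $\mathbb P$ be their law when $A=0$. It suffices to show that $\mathbb E_{\mathbb P}\varphi_n+\mathbb E_{\mathbb Q}(1-\varphi_n)$ does not tend to zero along any subsequence.

Put $Y_a:=F_a^\top V$, with rows $y_i^\top=f_i^\top V$. Then $m_a=Y_a^\top Y_a$. Under both laws, given $(V,\Omega)$, the frames are independent and invariant in law under the stabilizer of $V$. This stabilizer acts transitively on the frames with a given $Y_a$. So $\mathbb P$ and $\mathbb Q$ have the same conditional law of the frames given $(V,\Omega,Y_1,\dots,Y_k)$.

Define a third law $\mathbb Q'$ with this same conditional law and the same law of $(V,\Omega)$. Under $\mathbb Q'$, the $Y_a$ are independent of each other and of $(V,\Omega)$. The rows of $Y_a$ are i.i.d. $N(0,M_a/n)$, conditioned on $m_a<1$.

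By (7.1), the conditioning event has probability tending to one. Also $m_a=m_a^*+O_{\mathbb Q'}(n^{-1/2})$. In particular, $(V,P_1,\dots,P_k)$ is an invariant family with signal $S$ under $\mathbb Q'$.

The theorem follows from the next two lemmas.

**Lemma 7.1.** *If $\phi_n$ takes values in $[0,1]$ and $\mathbb E_{\mathbb Q}\phi_n\to0$, then $\mathbb E_{\mathbb Q'}\phi_n\to0$.*

**Lemma 7.2.** *If $\phi_n$ is a function of the frames with values in $[0,1]$ and $\mathbb E_{\mathbb P}\phi_n\to0$, then $\mathbb E_{\mathbb Q'}\phi_n\to0$.*

Both lemmas hold along subsequences as well. If the two errors tended to zero, they would give $\mathbb E_{\mathbb Q'}\varphi_n\to0$ and $\mathbb E_{\mathbb Q'}(1-\varphi_n)\to0$, which is impossible.

### 7.2 Step 2: Proof of Lemma 7.1

It suffices to prove that $\log(d\mathbb Q'/d\mathbb Q)$ is tight under $\mathbb Q'$. This logarithm is a sum over views, so we fix one view and drop its index. For $1\le i\le p$, put
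$$x=\frac{i-1}n,\qquad d=n-i+1,\qquad N=1-\sum_{j<i}y_jy_j^\top,\qquad\widetilde\Theta=\Omega^{1/2}\Theta(x)\Omega^{1/2}.$$

Under $\mathbb Q$, given $(V,\Omega)$, the rows of the data matrix are independent. The $i$-th row is centered Gaussian with covariance $(1+V\widetilde\Theta V^\top)/n$. So $f_i$ is the direction of its projection onto the $d$-dimensional complement of $f_1,\dots,f_{i-1}$.

The direction of a centered Gaussian vector in $\mathbb R^d$ with covariance $\Sigma$ has density $(\det\Sigma)^{-1/2}(f^\top\Sigma^{-1}f)^{-d/2}$ with respect to the uniform law. The projection of $V$ onto the complement has Gram matrix $N$. It follows that the conditional density of $y_i$ at $y$ is
$$\frac{\Gamma(d/2)}{\pi^{r/2}\,\Gamma((d-r)/2)}\cdot\frac{(1-y^\top N^{-1}y)^{(d-r-2)/2}}{(\det N)^{1/2}}\cdot\frac{\big(1-y^\top\widetilde\Theta(1+N\widetilde\Theta)^{-1}y\big)^{-d/2}}{\det(1+N\widetilde\Theta)^{1/2}}.\tag{7.3}$$
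The first two factors form the density of $y_i$ when $f_i$ is uniform.

W.h.p. under $\mathbb Q'$, for all $i$ the matrices $N^{-1}$ and $\widetilde\Theta$ are bounded and $|y_i|\le n^{-1/4}$. We have the identity
$$N^{-1}-\widetilde\Theta(1+N\widetilde\Theta)^{-1}=(N+N\widetilde\Theta N)^{-1}.$$
Expanding the logarithms, we see that (7.3) at $y_i$ equals the $N(0,M_{(i)}/n)$ density times $\exp O(n^{-1}+n|y_i|^4)$, where
$$M_{(i)}:=\frac{N+N\widetilde\Theta N}{1-x}.$$
These errors in the exponent sum to $O_{\mathbb Q'}(1)$.

The prior (7.2) was chosen so that $M_{(i)}=M$ when $N=1-xM$ and $\Omega=1$. Indeed, in that case
$$N+N\Theta(x)N=1-xM+(M-1)=(1-x)M.$$
For the rest of the proof we may drop the conditioning on $m<1$. Doing so changes probabilities by $o(1)$ and the density by a factor $1+o(1)$. Kolmogorov's maximal inequality and $\Omega=1+O_{\mathbb Q'}(n^{-1/2})$ then give
$$\max_i\|M_{(i)}-M\|=O_{\mathbb Q'}(n^{-1/2}).\tag{7.4}$$

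Let $\xi_i$ be the log ratio of the $N(0,M/n)$ and $N(0,M_{(i)}/n)$ densities at $y_i$. Fix $J>0$. The event $\{\|M_{(i)}-M\|\le Jn^{-1/2}\}$ is determined by $\Omega,y_1,\dots,y_{i-1}$. On this event, the conditional mean and variance of $\xi_i$ are $O(J^2/n)$. So the sum of the $\xi_i$, restricted to these events, is bounded in $L^2$ for each $J$. Together with (7.4), this shows that $\sum_i\xi_i$ is tight. ∎

### 7.3 Step 3: Proof of Lemma 7.2

For an $r\times r$ matrix $B$ with positive eigenvalues, put
$$\mathcal D(B):=\operatorname{Tr}B-\log\det B-r.$$
Let $d_r=r(r+1)/2$. We use the Wishart and matrix Beta densities [14], together with Stirling's formula. Uniformly on compact subsets of their open domains, and up to factors bounded above and below, these densities are as follows.

- Under $\mathbb P$, $m_a$ has density
$$n^{d_r/2}\exp\Big\{-\frac n2\Big[c_a\mathcal D\Big(\frac m{c_a}\Big)+(1-c_a)\mathcal D\Big(\frac{1-m}{1-c_a}\Big)\Big]\Big\}.\tag{7.5}$$
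- Under $\mathbb Q'$, $m_a$ has density
$$n^{d_r/2}\exp\Big\{-\frac n2c_a\mathcal D\big((m_a^*)^{-1}m\big)\Big\}.\tag{7.6}$$
- If $\psi$ is $n\times r$ with i.i.d. $N(0,1/n)$ entries, then $G=\psi^\top\psi$ has density
$$n^{d_r/2}\exp\Big\{-\frac n2\mathcal D(G)\Big\}.\tag{7.7}$$

Under both $\mathbb P$ and $\mathbb Q'$, the law of $Y_a$ is invariant under left rotations. Hence $d\mathbb Q'/d\mathbb P=\prod_a\ell_a(m_a)$, where $\ell_a$ is the ratio of the two densities of $m_a$. By (7.5) and (7.6),
$$\log\ell_a(m)=\frac n2\Big[c_ar-c_a\log\det M_a-\operatorname{Tr}M_a^{-1}m-(1-c_a)\log\det\frac{1-m}{1-c_a}\Big]+O(1).$$

From now on, $H$, $W_0$ and $W_a$ are evaluated at $R=S$. At $m=m_a^*$, the bracket above equals $-\mathfrak f_a$, where
$$\mathfrak f_a:=c_a\log\det M_a+(1-c_a)\log\det(1-S_a).$$
Its gradient there is $(1-S_a)^{-1}-M_a^{-1}=W_a$. Put $\mathfrak f:=\sum_a\mathfrak f_a$ and
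$$\mathcal E_J:=\Big\{\max_a\|m_a-m_a^*\|\le Jn^{-1/2}\Big\}.$$
On $\mathcal E_J$, Taylor's formula gives
$$\sum_a\log\ell_a(m_a)=-\frac n2\mathfrak f+\frac n2\sum_a\operatorname{Tr}W_a(m_a-m_a^*)+O_J(1).\tag{7.8}$$

Define the truncated likelihood ratio of the frames by
$$\mathcal Z_J:=\int\mathbf 1_{\mathcal E_J}\prod_a\ell_a(V^\top P_aV)\,dV,$$
where $dV$ is the uniform law on $r$-frames. For every $J'>0$,
$$\mathbb E_{\mathbb Q'}\phi_n\le\mathbb Q'(\mathcal E_J^c)+\mathbb Q'(\mathcal Z_J>J')+J'\,\mathbb E_{\mathbb P}\phi_n.\tag{7.9}$$
The first term is small for large $J$, uniformly in large $n$. It remains to show that $\mathcal Z_J$ is tight under $\mathbb Q'$ for each fixed $J$.

Let $\psi$ be as in (7.7), and write $\psi=VG^{1/2}$. Then $V$ is uniform and independent of $G$. Regarding $\psi$ as a vector in $\mathbb R^r\otimes\mathbb R^n$, we have
$$\langle\psi,H\psi\rangle-\|\psi\|_F^2=\Phi(G,m):=\operatorname{Tr}(W_0-1)G-\sum_a\operatorname{Tr}W_aG^{1/2}m_aG^{1/2}.\tag{7.10}$$

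By (7.1), $W_am_a^*=(1-S_a)^{-1}-1$. Hence $W_0-1=\sum_aW_am_a^*$. Since $W_a$ commutes with $m_a^*$, it follows that $\Phi(G,m^*)=O(\|G-1\|^2)$. Therefore, on $\mathcal E_J\cap\{\|G-1\|\le n^{-1/2}\}$,
$$\Phi(G,m)=-\sum_a\operatorname{Tr}W_a(m_a-m_a^*)+O_J(n^{-1}).$$
By the central limit theorem, the event $\{\|G-1\|\le n^{-1/2}\}$ has probability bounded below. Comparing with (7.8) and integrating over $\psi$, we obtain
$$\mathcal Z_J\le C_J\,e^{-n\mathfrak f/2}\,\mathbb E_\psi e^{-n\Phi/2}=C_J\,e^{-n\mathfrak f/2}(\det H)^{-1/2}\qquad\text{whenever }H>0.\tag{7.11}$$

The following lemma is proved in Appendix A.

**Lemma 7.3.** *If $\varrho(S)<1$, then $e^{-n\mathfrak f/2}(\det H^0(S))^{-1/2}$, defined on the high probability event $\{H^0(S)>0\}$, is bounded in probability.*

Since $\varrho(S)<1$, Lemma 4.1(iv) gives $\Delta(S,S)>0$. We apply Proposition 5.2 to $\mathbb Q'$ with $R=S$. It shows that $H>0$ w.h.p., and that $\det H/\det H^0$ converges to a positive constant under the coupling. By (7.11) and Lemma 7.3, $\mathcal Z_J$ is tight under $\mathbb Q'$.

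Letting $n\to\infty$, then $J'\to\infty$, and then $J\to\infty$ in (7.9) proves Lemma 7.2. This completes the proof of Theorem 2.4. ∎

## Appendix A. Proof of Lemma 7.3

Keep the notation of (7.10), with $P_a^0$ in place of $P_a$. For a small fixed $\epsilon>0$, put
$$\mathcal I_\epsilon:=\mathbb E_\psi\Big[e^{-n\Phi/2}\,\mathbf 1\big\{\|G-1\|\le\epsilon,\ \max_a\|m_a-m_a^*\|\le\epsilon\big\}\Big].$$
We show that $\mathcal I_\epsilon\ge\frac12(\det H^0)^{-1/2}$ w.h.p., and that $\mathbb E\mathcal I_\epsilon\le Ce^{n\mathfrak f/2}$. The lemma then follows from Markov's inequality.

**The lower bound.** On $\{H^0\ge\delta\}$, the quantity $(\det H^0)^{1/2}\mathcal I_\epsilon$ is the probability of the displayed event when $\psi\sim N(0,(nH^0)^{-1})$. Under this law, the entries of $\psi^\top\psi$ and $\psi^\top P_a^0\psi$ have variance $O(1/n)$. By (4.7) and (4.4), their means converge to
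$$g_{\emptyset\emptyset}=1\qquad\text{and}\qquad c_ag_{\emptyset\emptyset}+\sigma_ag_{a\emptyset}=c_a+\sigma_aU_a=m_a^*,$$
respectively. So this probability tends to one.

**The upper bound.** After averaging over the $P_a^0$, the matrices $G,m_1,\dots,m_k$ are independent, with densities (7.7) and (7.5). Define
$$\alpha_a:=(m_a^*)^{-1/2}G^{1/2}m_aG^{1/2}(m_a^*)^{-1/2},$$
$$\beta_a:=(1-m_a^*)^{-1/2}G^{1/2}(1-m_a)G^{1/2}(1-m_a^*)^{-1/2}.$$
By (2.4) and (7.1),
$$\Phi=-k\operatorname{Tr}G+\sum_a\big[c_a\operatorname{Tr}\alpha_a+(1-c_a)\operatorname{Tr}\beta_a\big].$$
Also, the square bracket in (7.5) equals
$$\log\det G-\mathfrak f_a-c_a\log\det\alpha_a-(1-c_a)\log\det\beta_a.$$
Hence the joint density times $e^{-n\Phi/2}$ is at most $Cn^{(k+1)d_r/2}e^{n(\mathfrak f+\Psi)/2}$, where
$$\Psi:=(k-1)\mathcal D(G)-\sum_a\big[c_a\mathcal D(\alpha_a)+(1-c_a)\mathcal D(\beta_a)\big].\tag{A.1}$$

For each $a$, we have the linear constraint
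$$G-1=(m_a^*)^{1/2}(\alpha_a-1)(m_a^*)^{1/2}+(1-m_a^*)^{1/2}(\beta_a-1)(1-m_a^*)^{1/2}.$$
A direct calculation gives
$$\frac{m_a^*\otimes m_a^*}{c_a}+\frac{(1-m_a^*)\otimes(1-m_a^*)}{1-c_a}=1+\gamma_aS_a\otimes S_a.$$
Minimizing a weighted sum of squares under the constraint, and viewing matrices as vectors in $\mathbb R^r\otimes\mathbb R^r$, we get
$$c_a\|\alpha_a-1\|_F^2+(1-c_a)\|\beta_a-1\|_F^2\ge\big\langle G-1,(1+\gamma_aS_a\otimes S_a)^{-1}(G-1)\big\rangle.$$

Let $\mathcal Q$ be the sum of the left sides over $a$. Since $\Delta(S,S)\ge\delta$ for large $n$, we obtain
$$\mathcal Q\ge(k-1+\delta)\|G-1\|_F^2.$$
For symmetric $B$ near the identity, $\mathcal D(B)=\frac12\|B-1\|_F^2+O(\|B-1\|_F^3)$. Therefore (A.1) gives
$$\Psi\le-\frac{\delta}{2(k-1+\delta)}\,\mathcal Q+O(\mathcal Q^{3/2}).$$
Near $(G,m)=(1,m^*)$, the quantity $\mathcal Q$ is comparable to $\|G-1\|_F^2+\sum_a\|m_a-m_a^*\|_F^2$. So for small $\epsilon$, on the domain of integration,
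$$\Psi\le-c\Big(\|G-1\|_F^2+\sum_a\|m_a-m_a^*\|_F^2\Big)$$
for a constant $c>0$. Integration over the $(k+1)d_r$ coordinates contributes $O(n^{-(k+1)d_r/2})$. This proves $\mathbb E\mathcal I_\epsilon\le Ce^{n\mathfrak f/2}$. ∎
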